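\documentclass[a4paper]{article}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Measurement-induced entanglement in quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study site-by-site measurements, in a charge eigenbasis, of an arbitrary gapped lattice ground state with nonzero Hall conductance. We prove that measuring a strip of length $L$ and width $W$ leaves conditional mutual information and entanglement of order at least $L/W$ between its two sides. We also prove that the entanglement left across a measured annulus decays no faster than the inverse square of the outer radius. In particular, no such state is a finite-range Jastrow state or a local restricted Boltzmann machine.
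\end{abstract}

\section{Introduction and statement of results}
A measurement on one part of a quantum system can entangle two other parts which were almost uncorrelated beforehand. This effect appears in a variety of problems. It underlies the notion of localizable entanglement \cite{VPC}, it detects symmetry-protected phases of spin chains \cite{ESBD}, and it constrains the sign structure of wave functions \cite{HastingsSign,EKLH,LYZSH}. It also governs the cost of sampling from shallow quantum circuits \cite{Napp,BGLS} and of representing a state by a neural network \cite{YSBP}. The \textit{measurement-induced entanglement} is the entanglement entropy after the measurement, averaged over the outcomes with their Born probabilities. Its classical counterpart is the conditional mutual information of the outcomes.

\medskip

In two dimensions, a spectral gap does not determine the range of these quantities: even the trivial phase is believed to contain states of both short and long range \cite{Napp,CWGVP}. A basic problem is to decide which phases \textit{force} the range to be long. Quantum Hall phases have been expected to do so. The Born distribution of Laughlin's wave function is a Coulomb gas \cite{Laughlin83} with a hidden algebraic order \cite{GM}, and field-theoretic arguments tie this order to the Hall conductance \cite{KSCR}. Cheng, Wen, Gopalakrishnan, Vasseur and Potter \cite{CWGVP} predicted that the measurement-induced entanglement of Chern insulators follows a power law, and they observed one numerically for a free-fermion model on a cylinder. Laughlin states have been examined numerically in \cite{SHHC}; see also \cite{LocalCharge} for recent work on the conditional mutual information of charge configurations. We are not aware of a rigorous lower bound, even for free fermions.

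\medskip

A closely related question is whether a quantum Hall wave function can be assembled from local factors. Obstructions are known for Gaussian tensor networks \cite{DubailRead,WTSC}, for commuting projector Hamiltonians \cite{KF}, and for states with a strict area law \cite{LLMS}; see also \cite{HastingsNotes}. Glasser, Pancotti, August, Rodriguez and Cirac \cite{GPARC} investigated whether the obstruction carries over to neural-network states, and showed that a restricted Boltzmann machine with connections of unbounded range represents a lattice Laughlin state exactly. Here we treat both questions for interacting systems, assuming only a gap and a nonzero Hall conductance.

\subsection*{Lower bounds for strips and annuli}
We equip $\Z^2$ with the supremum norm and write $\Lambda_r(y)=\{x:|x-y|\le r\}$. Each site carries a Hilbert space of uniformly bounded dimension, describing either a spin or finitely many fermionic modes. Let $\cA$ be the quasi-local algebra and $\cA_X$ the algebra of a finite set $X$. For fermions, all states and observables are understood to be even. We make three assumptions.
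\begin{enumerate}
\item[(a)] There are uniformly bounded self-adjoint \textit{charges} $q_x\in\cA_{\{x\}}$ with integer spectrum. We set $Q_X=\sum_{x\in X}q_x$.
\item[(b)] The Hamiltonian is $H=\sum_xH_x$, where the $H_x$ are self-adjoint and uniformly bounded, and where $H_x\in\cA_{\Lambda_{r_H}(x)}$ commutes with $Q_{\Lambda_{r_H}(x)}$ for a fixed $r_H$.
\item[(c)] The pure state $\omega=\langle\Omega,\cdot\,\Omega\rangle$ is a \textit{gapped ground state}: in its GNS representation, the dynamics $\tau_t$ is generated by an operator $\hat H$ with $\hat H\Omega=0$ and $\hat H\ge\Delta>0$ on $\Omega^\perp$.
\end{enumerate}
This is the framework of \cite{KS}. It requires neither translation invariance nor the absence of anyons. The Hall conductance $\sigma$ is given by the Kubo formula, which we recall in \eqref{Kubo}. For a band insulator, $2\pi|\sigma|$ is the absolute value of the Chern number.

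At each site, choose any orthonormal basis of eigenvectors of $q_x$ (of definite parity, for fermions). The occupation number basis is an example. Let $s_x$ be the outcome of a measurement in this basis, and let $s_X=(s_x)_{x\in X}$. The law of $s_X$ is the \textit{Born distribution} $\mu_X(a)=\omega(\Pi_a)$, where $\Pi_a\in\cA_X$ is the rank one projection onto the configuration $a$. We identify functions of $s_X$ with diagonal observables.

Let $A,B,C$ be disjoint finite sets. If measuring $B$ gives the outcome $b$, the state becomes $\omega(\Pi_b\cdot\Pi_b)/\omega(\Pi_b)$. Denote its density matrix on $A$ by $\rho_A^b$, and define
\begin{equation}\label{MIE}
\cE(A|B)=\sum_b\mu_B(b)\,S(\rho_A^b),\qquad S(\rho)=-\mathrm{Tr}\,\rho\log\rho.
\end{equation}
The new state is pure and $B$ is decoupled from the other sites, so \eqref{MIE} is the measurement-induced entanglement between $A$ and $\Z^2\setminus(A\cup B)$. Let $I$ denote the classical conditional mutual information. Holevo's bound \cite{Holevo} and the chain rule give
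\begin{equation}\label{chain}
\cE(A|B)\ \ge\ I(s_A:s_C\,|\,s_B)\ \ge\ I(s_A:s_C\,|\,s_B,Q_A).
\end{equation}
Our first result bounds the smallest of these three quantities.

\begin{theorem}\label{thm:strip}
Suppose that $\sigma\ne0$. There exist $c>0$ and an integer $\kappa\ge2$ with the following property. Let $W\ge1$ and $L\ge\kappa W$ be integers, let $\cR=\Z^2\cap([0,L]\times[-\kappa W,\kappa W])$, and let $A,B,C$ be disjoint finite sets such that
\begin{equation*}
A\supset\{x\in\cR:x_2\le0\},\qquad B\supset\{x\in\cR:0<x_2\le W\},\qquad C\supset\{x\in\cR:x_2>W\}.
\end{equation*}
Then
\begin{equation}\label{strip bound}
I(s_A:s_C\,|\,s_B,Q_A)\ \ge\ c\,\frac LW.
\end{equation}
The same bound holds for every translate of this geometry.
\end{theorem}

Let $\Lambda\subset\Z^2$ be a square. We call a distribution of $s_\Lambda$ \textit{$W$-Markov} if, for every square $A$ whose $W$-neighborhood $A\cup B$ lies in $\Lambda$ (with $B\cap A=\emptyset$), the variables $s_A$ and $s_{\Lambda\setminus(A\cup B)}$ are independent given $s_B$ and $Q_A$. For example, consider a wave function on any finite system containing $\Lambda$ whose modulus has the form
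\begin{equation}\label{ansatz}
|\psi(s)|=F_0(\text{total charge})\prod_{\mathrm{diam}\,X\le W}F_X(s_X),
\end{equation}
with arbitrary nonnegative factors. The marginal of $|\psi|^2$ on $\Lambda$ is then $W$-Markov. The class \eqref{ansatz} contains finite-range Jastrow states, entangled plaquette states, local restricted Boltzmann machines, and autoregressive models with a bounded receptive field. In each case the particle number may be fixed or free.

\begin{corollary}\label{cor:ansatz}
Suppose that $\sigma\neq0$. There exists $c>0$ such that, if $\Lambda$ is a square of $L\times L$ sites with $L\ge3\kappa W$ and $\mu'$ is $W$-Markov, then the relative entropy satisfies
\begin{equation*}
D(\mu_\Lambda\,\|\,\mu')\ \ge\ c\,\frac{L^2}{W^2}.
\end{equation*}
In particular, $\omega$ is not a local limit of states of the form \eqref{ansatz} with bounded $W$.
\end{corollary}

Our second result concerns a measured region which is much wider than the region it surrounds. Set $\cE_y(r,R)=\cE\big(\Lambda_r(y)\,\big|\,\Lambda_R(y)\setminus\Lambda_r(y)\big)$.

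\begin{theorem}\label{thm:annulus}
Suppose that $\sigma\ne0$. There exists $r_0$, and for each $\eta>0$ there exists $c>0$, such that for all integers $R>r\ge r_0$,
\begin{equation}\label{annulus bound}
\max_{|y|\le5R}\cE_y(r,R)\ \ge\ c\,\max\bigg\{\frac1{R^2},\ \Big(\frac rR\Big)^{2+\eta}\bigg\}.
\end{equation}
\end{theorem}

\begin{remark}
Suppose that the state and the measurement bases are invariant under translations or magnetic translations. Then $\cE_y(r,R)$ does not depend on $y$. Using Theorem \ref{thm:strip} along one side of $\Lambda_r(y)$ when $\kappa(R-r)\le2r$, and Theorem \ref{thm:annulus} otherwise, we obtain
\begin{equation*}
\cE_y(r,R)\ \ge\ c\,\frac r{R-r}\Big(\frac rR\Big)^{1+\eta}\qquad\text{for all }R>r\ge r_0.
\end{equation*}
The right-hand side is scale invariant, although $\omega$ has a finite correlation length.
\end{remark}

\begin{remark}
The neural representations constructed in \cite{YSBP} require that $I(s_A:s_C|s_B)$ be bounded by $\mathrm{poly}(|A|,|C|)\,e^{-\dist(A,C)/\xi}$. By \eqref{strip bound} with $L=\kappa W$ and $A\cup B\cup C=\cR$, this condition fails in every charge eigenbasis as soon as $\sigma\ne0$.
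\end{remark}

\begin{remark}
The constants do not depend on the choice of charge eigenbases, and the exponents do not depend on the model. We prove lower bounds only, and do not determine the true decay exponent of any particular model. We make no claim about bases that do not diagonalize the charge, or about chiral phases with $\sigma=0$.
\end{remark}

\paragraph{Outline of the paper.} Section \ref{sec:bond} recalls the quasi-adiabatic operators of \cite{HW,HM}, in the form given in \cite{BBDF,KS}, and estimates their moments and commutators. In Section \ref{sec:strip} we prove Theorem \ref{thm:strip} and Corollary \ref{cor:ansatz}. The idea is that a Hall current can be driven across the strip without changing the statistics of the outcomes in it. An uncertainty relation then forces the charge on either side to fluctuate even after the measurement. For unconditioned charge fluctuations, lower bounds in terms of $\sigma$ were obtained in \cite{OF}. In Section \ref{sec:flux} we insert a magnetic flux, following Laughlin \cite{Laughlin81}. In Section \ref{sec:annulus} we show that a violation of \eqref{annulus bound} would allow this flux to be read off from a single configuration more accurately than is possible. The standard locality estimates that we use are collected in Appendix \ref{app}.

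\section{Bond operators and the Hall conductance}\label{sec:bond}
We write $a\lesssim b$ if $a$ is at most $b$ times a constant that depends only on the model. The symbol $\bigO(r^{-\infty})$ stands for a number, vector or operator of norm at most $C_N(1+r)^{-N}$ for every $N$. All such estimates are uniform in position.

An observable is \textit{neutral} if it is invariant under the rotations generated by the total charge. For $O\in\cA_X$, this means that $[O,Q_X]=0$. Let $\Gamma_{x,r}$ be the trace-preserving conditional expectation onto $\cA_{\Lambda_r(x)}$. It is a contraction and preserves self-adjointness, parity and neutrality. We say that $O$ is \textit{localized at $x$} if $\|O\|\lesssim1$ and $O-\Gamma_{x,r}O=\bigO(r^{-\infty})$, uniformly in any parameters on which $O$ depends. In that case,
\begin{equation}\label{commutator}
\|[O,O']\|\le\|O'\|\,\bigO(\dist(x,Y)^{-\infty})\qquad\text{for all }O'\in\cA_Y,
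\end{equation}
whatever the size of $Y$. Similarly, observables localized at $x$ and $x'$ have commutator $\bigO(|x-x'|^{-\infty})$.

A \textit{bond} is a pair $e=(x,x')$ with $x'-x\in\{(1,0),(0,1)\}$. When speaking of distances and supports, we identify $e$ with $x$. A \textit{form} is a real function on bonds, for instance $d\varphi(e)=\varphi(x')-\varphi(x)$ for a real function $\varphi$ on $\Z^2$. For a finitely supported function $\varphi$ and a finitely supported form $\alpha$, we set
\begin{equation*}
Q(\varphi)=\sum_x\varphi(x)q_x,\qquad\|\alpha\|_*=\|\alpha\|_\infty\,|\supp\alpha|^{1/2}.
\end{equation*}

\subsection{Construction}
For $y\in\Lambda_{r_H}(x)$, fix a shortest lattice path from $x$ to $y$, so that $\varphi(y)-\varphi(x)=\sum_ep_{xy}(e)d\varphi(e)$ with $p_{xy}(e)\in\{0,\pm1\}$. Since $H_x$ is neutral,
\begin{equation}\label{current}
i[H,Q(\varphi)]=\sum_ed\varphi(e)\,j_e,\qquad j_e:=\sum_{x,y}p_{xy}(e)\,i[H_x,q_y].
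\end{equation}
The currents $j_e$ are self-adjoint, neutral, uniformly bounded, and supported within a fixed distance of $e$. Choose a real, odd, bounded function $\mathfrak f(t)=\bigO(|t|^{-\infty})$ such that $\int\mathfrak f(t)e^{iEt}dt=-i/E$ for $|E|\ge\Delta$, see \cite{HM,KS}. Define
\begin{equation*}
k_e=\int_{-\infty}^\infty\mathfrak f(t)\,\tau_t(j_e)\,dt,\qquad K(\alpha)=\sum_e\alpha(e)k_e.
\end{equation*}

\begin{lemma}[\cite{BBDF,KS}]\label{lem:k}
The observable $k_e$ is self-adjoint, neutral and localized at $e$, and $\omega(k_e)=0$. For every finitely supported $\varphi$, the vector $\Omega$ is an eigenvector of
\begin{equation*}
M(\varphi):=Q(\varphi)-K(d\varphi)
\end{equation*}
with eigenvalue $\omega(Q(\varphi))$. In particular,
\begin{equation}\label{swap}
\omega([K(d\varphi),O])=\omega([Q(\varphi),O])\qquad\text{for every observable }O.
\end{equation}
\end{lemma}
\begin{proof}
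Self-adjointness and neutrality are inherited from $j_e$. To estimate $k_e-\Gamma_{e,r}k_e$, use \eqref{LR} for $|t|\le r/(2v_0)$ and the decay of $\mathfrak f$ for larger $|t|$. By the spectral theorem, $k_e\Omega=-i\hat H^{-1}j_e\Omega$, where $\hat H^{-1}$ is the inverse on $\Omega^\perp$ and vanishes on $\Omega$. Thus $\omega(k_e)=0$. By \eqref{current},
\begin{equation*}
K(d\varphi)\Omega=\hat H^{-1}\hat HQ(\varphi)\Omega=Q(\varphi)\Omega-\omega(Q(\varphi))\Omega.\qedhere
\end{equation*}
\end{proof}

\subsection{Moments}
\begin{lemma}\label{lem:moments}
For each bond $e$, let $O_e$ be self-adjoint and localized at $e$, with $\omega(O_e)=0$. Then, for every integer $n\ge1$ and every finitely supported form $\alpha$,
\begin{equation*}
\omega\Big(\big(\textstyle\sum_e\alpha(e)O_e\big)^{2n}\Big)\le C_n\|\alpha\|_*^{2n},
\end{equation*}
where $C_n$ depends only on $n$, the model and the localization bounds.
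\end{lemma}
\begin{proof}
Given bonds $e_1,\dots,e_{2n}$, let $t=\max_i\min_{j\ne i}|e_i-e_j|$. Replace each $O_{e_i}$ by $\Gamma_{e_i,t/3}O_{e_i}$, at a cost of $\bigO(t^{-\infty})$. One factor is then supported at distance at least $t/3$ from all the others, and its mean is $\bigO(t^{-\infty})$. By \eqref{clustering}, $\omega(O_{e_1}\cdots O_{e_{2n}})=\bigO(t^{-\infty})$.

The graph on $\{1,\dots,2n\}$ that joins $i$ and $j$ when $|e_i-e_j|\le t$ has no isolated vertex, so it has at most $n$ components. Hence the number of tuples in $\supp\alpha$ with a given $t$ is at most $|\supp\alpha|^n(1+t)^{4n}$, up to a factor depending on $n$. Summing over $t$ finishes the proof.
\end{proof}

\subsection{Commutators}
Define the antisymmetric bracket
\begin{equation*}
\{\alpha,\beta\}=i\sum_{e,e'}\alpha(e)\beta(e')\,\omega([k_e,k_{e'}]).
\end{equation*}
Let $\chi_j$ be the indicator function of $\{x_j>0\}$. The Kubo formula for the Hall conductance is
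\begin{equation}\label{Kubo}
\sigma=\{d\chi_1,d\chi_2\}=-2\,\mathrm{Im}\sum_{e,e'}d\chi_1(e)\,d\chi_2(e')\,\langle j_e\Omega,\hat H^{-2}j_{e'}\Omega\rangle,
\end{equation}
up to a sign convention which plays no role here; see \cite{KS}. The sum converges absolutely because $[k_e,k_{e'}]=\bigO(|e-e'|^{-\infty})$.

A \textit{switch} is a nondecreasing function on $\Z$ which equals $0$ far to the left and $1$ far to the right. The next lemma is a version of the well-known fact that $\sigma$ can be computed at any crossing of two switches.

\begin{lemma}\label{lem:Hall}
Let $f=f(x_1)$ and $g=g(x_2)$ be switches, regarded as functions on $\Z^2$. Let $\alpha,\beta$ be finitely supported forms such that $\alpha(e)\beta(e')=df(e)\,dg(e')$ whenever $|e-e'|\le w$. Then, uniformly in $f$ and $g$,
\begin{equation*}
\{\alpha,\beta\}=\sigma+(1+\|\alpha\|_*\|\beta\|_*)\,\bigO(w^{-\infty}).
\end{equation*}
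\end{lemma}
\begin{proof}
For each $z\in\Z^2$ we have
\begin{equation*}
\sum_{e-e'=z}|df(e)\,dg(e')|=1,\qquad\sum_{e-e'=z}|\alpha(e)\beta(e')|\lesssim\|\alpha\|_*\|\beta\|_*.
\end{equation*}
Only $|z|>w$ contributes to $\{\alpha,\beta\}-\{df,dg\}$, so this difference has the stated size.

It remains to show that $\{df,dg\}$ is independent of the switches. Let $f_0(x_1)$ be a difference of two switches. The functions $\varphi_N=f_0\mathbf 1_{\{|x_2|\le N\}}$ and $\psi_N=g\mathbf 1_{\Lambda_{2N}(0)}$ are finitely supported, so \eqref{swap} gives
\begin{equation*}
\{d\varphi_N,d\psi_N\}=i\omega([Q(\varphi_N),Q(\psi_N)])=0.
\end{equation*}
For large $N$, we have $d\varphi_N(e)d\psi_N(e')=df_0(e)dg(e')$ whenever $|e-e'|\le N/2$, and the other pairs contribute $\bigO(N^{-\infty})$ to either bracket. Hence $\{df_0,dg\}=0$. The same argument applies in the second variable.
\end{proof}

All test functions below are built from the ramp $v$ and the trapezoid $u$ given by
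\begin{equation*}
v(t)=\min\{1,\max\{0,t\}\},\qquad u(t)=v(5-|t|).
\end{equation*}
Thus $u=1$ on $[-4,4]$ and $u=0$ outside $(-5,5)$.

\section{Proof of Theorem \ref{thm:strip}}\label{sec:strip}
Let $m\ge2$ be a large integer, to be fixed below, and put
\begin{equation*}
w=mW,\qquad\ell=m^2W,\qquad\kappa=23m^2.
\end{equation*}
Until $m$ is fixed, implicit constants do not depend on it. The rectangle $\cR$ contains $\lfloor L/(\kappa W)\rfloor$ disjoint \textit{blocks} $\Lambda_{11\ell}(y)$ with $y_2=0$. We will show that each block contributes a fixed amount to \eqref{strip bound}.

\subsection{Analysis of a single block}
Use coordinates in which the block is $\Lambda_{11\ell}(0)$, and define
\begin{equation*}
\varphi(x)=u\Big(\frac{x_1}\ell\Big)u\Big(\frac{x_2}\ell\Big),\qquad
\tilde\varphi(x)=\varphi(x)\Big(1-v\Big(\frac{x_2}W\Big)\Big),\qquad
h(x)=u\Big(\frac{x_1}\ell-5\Big)\mathbf 1_{\{|x_2|\le3w\}}.
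\end{equation*}
Write $dh=\alpha+\beta$, where $\alpha$ lives on horizontal bonds and $\beta$ on vertical bonds. Then
\begin{equation*}
\supp\alpha\subset\big([0,\ell]\cup[9\ell,10\ell]\big)\times[-3w,3w],\qquad\supp\beta\subset[0,10\ell]\times\{-3w-1,3w\},
\end{equation*}
and
\begin{equation}\label{sizes}
\|d\varphi\|_*\lesssim1,\qquad\|d\tilde\varphi\|_*\lesssim m^2,\qquad\|\alpha\|_*\lesssim m^{-1/2}.
\end{equation}
The function $\varphi$ equals $1$ within distance $w+1$ of the left component of $\supp\alpha$, and it equals $0$ within distance $w+1$ of the right component. Therefore Lemma \ref{lem:Hall} applies to the pair $(\alpha,-d\tilde\varphi)$ with $f=v(x_1/\ell)$ and $g=v(x_2/W)$. Since $w\ge m$, it gives
\begin{equation}\label{block Hall}
\{\alpha,d\tilde\varphi\}=-\sigma+\bigO(m^{-\infty}).
\end{equation}

Introduce the random variables
\begin{equation*}
U=\sum_{x\in A}\varphi(x)q_x,\qquad V=\sum_{x\in C}\varphi(x)q_x.
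\end{equation*}
Both $Q(\varphi)-U-V$ and $Q(\tilde\varphi)-U$ are functions of $s_B$. Let $\cG$ be a $\sigma$-algebra generated by $s_B$, by $Q_A$, and by any collection of functions of the outcomes in $A$ outside the block.

\begin{proposition}\label{prop:variance}
Let $Y=U-\E[U|\cG]$. For all sufficiently large $m$, uniformly in $W$ and $\cG$,
\begin{equation*}
\E Y^2\gtrsim\sigma^2m,\qquad\E Y^4\lesssim m^8.
\end{equation*}
\end{proposition}
\begin{proof}
We have $Y=Q(\tilde\varphi)-F$, where $F=\E[Q(\tilde\varphi)|\cG]$ is taken to be zero on atoms of probability zero. The bound on $\E Y^4$ follows from Jensen's inequality once we know that
\begin{equation}\label{fourth}
\E\big(Q(\psi)-\E Q(\psi)\big)^4\lesssim\|d\psi\|_*^4+\|d\psi\|_*^2\,\|d\psi\|_\infty^2\qquad\text{for finitely supported }\psi.
\end{equation}
To prove \eqref{fourth}, put $X=Q(\psi)-\E Q(\psi)$ and $K=K(d\psi)$. Since $X\Omega=K\Omega$,
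\begin{equation*}
X^2\Omega=K^2\Omega+[Q(\psi),K]\Omega.
\end{equation*}
Lemma \ref{lem:moments} gives $\|K^2\Omega\|^2\lesssim\|d\psi\|_*^4$. For the second term, expand $k_e$ as the sum of $\Gamma_{e,0}k_e$ and the differences $(\Gamma_{e,t}-\Gamma_{e,t-1})k_e$, $t\ge1$. The $t$-th term is neutral, is supported in $\Lambda_t(e)$, and is $\bigO(t^{-\infty})$. By neutrality we may subtract a constant from $\psi$ on $\Lambda_t(e)$, so the commutator of this term with $Q(\psi)$ is $\|d\psi\|_\infty\bigO(t^{-\infty})$ and has the same support. Hence $O_e=i[Q(\psi),k_e]/\|d\psi\|_\infty$ is localized at $e$. Moreover, $\omega([Q(\psi),K])=0$ by \eqref{swap}. Lemma \ref{lem:moments}, applied to $O_e-\omega(O_e)$, now gives $\|[Q(\psi),K]\Omega\|^2\lesssim\|d\psi\|_*^2\|d\psi\|_\infty^2$. This proves \eqref{fourth}.

We turn to the lower bound. Let $e\in\supp\beta$. The box $\Lambda_w(e)$ lies inside the block, and it lies entirely in $A$ or entirely in $C$. The neutral observable $\Gamma_{e,w}k_e$ therefore commutes with $Q_A$, with all observables on $B$, and with all observables outside the block. In particular it commutes with $F$. Since $\|F\|\lesssim\ell^2$ and $\ell\le w^2$,
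\begin{equation*}
\|[K(\beta),F]\|\le\ell^3\,\bigO(w^{-\infty})=\bigO(m^{-\infty}).
\end{equation*}
The observables $Q(h)$ and $F$ are both diagonal, so \eqref{swap} gives $\omega([K(dh),F])=0$. It follows that $\omega([K(\alpha),F])=\bigO(m^{-\infty})$. Together with \eqref{swap} and \eqref{block Hall}, this yields
\begin{equation*}
i\omega([K(\alpha),Y])=-\sigma+\bigO(m^{-\infty}).
\end{equation*}
For large $m$, the Cauchy--Schwarz inequality, Lemma \ref{lem:moments} and \eqref{sizes} imply
\begin{equation*}
|\sigma|/2\le2\|K(\alpha)\Omega\|\,\|Y\Omega\|\lesssim m^{-1/2}(\E Y^2)^{1/2}.\qedhere
\end{equation*}
\end{proof}

Thus $U$ has large conditional fluctuations, whereas those of $U+V$ are bounded. This forces $U$ and $V$ to be conditionally dependent.

\begin{proposition}\label{prop:block}
There exist $m$ and $c>0$, independent of $W$ and $\cG$, such that $I(U:V\,|\,\cG)\ge c$.
\end{proposition}
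\begin{proof}
Let $X=Q(\varphi)-\E Q(\varphi)$, so that $X=U+V+X_0$ with $X_0$ measurable with respect to $\cG$. By \eqref{sizes} and \eqref{fourth}, $\E X^4\lesssim1$. In particular $\E X^2\le C_0$, with $C_0$ independent of $m$. We now fix $m$ so large that Proposition \ref{prop:variance} gives $\E Y^2\ge C_0+1$.

Given $\cG$, let $U'$ have the same law as $U$ and be independent of $(U,V)$. Put $X'=U'+V+X_0$. Conditioning on $\cG$ and $V$ shows that
\begin{equation*}
\E X'^2\ge\E Y^2\ge\E X^2+1.
\end{equation*}
Also, $X'-X=U'-U$ is a difference of two copies of $Y$, so $\E X'^4\lesssim1$ now that $m$ is fixed. Let $\nu$ be the joint law of $U$, $V$ and the atom of $\cG$, and let $\nu'$ be the same law with $U'$ in place of $U$. Viewing $X$ as a function of these three variables, we get
\begin{equation*}
1\le\int X^2\,d|\nu'-\nu|\le\big(\E X^4+\E X'^4\big)^{1/2}\,\|\nu-\nu'\|_1^{1/2}.
\end{equation*}
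Hence $\|\nu-\nu'\|_1\gtrsim1$. By Pinsker's inequality, $I(U:V|\cG)=D(\nu\|\nu')\ge\frac12\|\nu-\nu'\|_1^2\gtrsim1$.
\end{proof}

\subsection{Summation over blocks}
Let $U_i,V_i$, $1\le i\le n=\lfloor L/(\kappa W)\rfloor$, be the variables attached to the blocks. Let $\cG_i$ be generated by $s_B,Q_A,U_1,\dots,U_{i-1}$. It is admissible for the $i$-th block. By data processing, the chain rule and Proposition \ref{prop:block},
\begin{equation*}
I(s_A:s_C\,|\,s_B,Q_A)\ge\sum_{i=1}^nI(U_i:s_C\,|\,\cG_i)\ge\sum_{i=1}^nI(U_i:V_i\,|\,\cG_i)\ge cn.
\end{equation*}
Since $n\ge L/(2\kappa W)$, Theorem \ref{thm:strip} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:ansatz}]
We may assume that the relative entropy is finite. The square $\Lambda$ contains $n=\lfloor L/(3\kappa W)\rfloor^2$ disjoint translates of $[-W,(\kappa+1)W]\times[-(\kappa+1)W,\kappa W]$. Let $A_i$ be the corresponding translates of $[0,\kappa W]\times[-\kappa W,0]$. Let $B_i$ be the set of sites outside $A_i$ within distance $W$ of it, and put $C_i=\Lambda\setminus(B_i\cup A_i\cup\dots\cup A_n)$. Each triple $(A_i,B_i,C_i)$ satisfies the hypotheses of Theorem \ref{thm:strip}, with a strip of length $\kappa W$.

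Reveal first the outcomes outside $\bigcup_iA_i$, and then $Q_{A_1},s_{A_1},Q_{A_2},s_{A_2},\dots$ in this order. In the chain rule for relative entropy, keep only the terms belonging to the $s_{A_i}$. Since $\mu'$ is $W$-Markov, we obtain
\begin{equation*}
D(\mu_\Lambda\|\mu')\ge\sum_{i=1}^n\E\log\frac{\mu_\Lambda(s_{A_i}|s_{B_i},s_{C_i},Q_{A_i})}{\mu'(s_{A_i}|s_{B_i},Q_{A_i})}\ge\sum_{i=1}^nI(s_{A_i}:s_{C_i}\,|\,s_{B_i},Q_{A_i})\gtrsim n.
\end{equation*}
In the second step we replaced $\mu'$ by $\mu_\Lambda$ in the denominator, which subtracts a conditional relative entropy. The last assertion follows because $D(\mu_\Lambda\|\mu')\to0$ as $\mu'\to\mu_\Lambda$.
\end{proof}

\section{Flux insertion}\label{sec:flux}
From now on we use the test functions
\begin{equation*}
\varphi(x)=u\Big(\frac{x_1}R\Big)u\Big(\frac{x_2}R\Big),\qquad h(x)=\varphi\big(x-(5R,5R)\big).
\end{equation*}
The forms $d\varphi$ and $dh$ are supported on two square frames. These intersect in the squares $\mathcal S=[4R,5R]\times[0,R]$ and $\mathcal S'=[0,R]\times[4R,5R]$, see Figure \ref{fig}. Write
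\begin{equation*}
dh=\alpha+\alpha',\qquad d\varphi=\gamma+\gamma',
\end{equation*}
where $\alpha$ and $\gamma$ are the restrictions to $\{x_1>x_2\}$. All four forms are bounded by $1/R$ and satisfy $\|\cdot\|_*\lesssim1$. Furthermore,
\begin{equation}\label{separation}
\dist(\supp\alpha,\supp\gamma')\ge3R,\qquad\dist(\supp\alpha',\supp\gamma)\ge3R.
\end{equation}
Bonds of $\supp\alpha$ and $\supp\gamma$ at mutual distance at most $R$ lie within distance $R$ of $\mathcal S$. There we have $\varphi=1-v(x_1/R-4)$ and $h=v(x_2/R)$. Lemma \ref{lem:Hall}, applied to $(-\gamma,\alpha)$, gives
\begin{equation}\label{crossing}
\{\alpha,\gamma\}=\sigma+\bigO(R^{-\infty}).
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.32]
\fill[black!15,even odd rule] (-5,-5) rectangle (5,5) (-4,-4) rectangle (4,4);
\fill[black!35,even odd rule] (0,0) rectangle (10,10) (1,1) rectangle (9,9);
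\fill (4,0) rectangle (5,1);
\fill (0,4) rectangle (1,5);
\draw[dashed] (-6,-6) -- (11,11);
\node at (6,-1) {$\mathcal S$};
\node at (-1,6) {$\mathcal S'$};
\node at (1,-6) {$\gamma$};
\node at (-6,1) {$\gamma'$};
\node at (11,4) {$\alpha$};
\node at (4,11) {$\alpha'$};
\end{tikzpicture}
\caption{The supports of $d\varphi=\gamma+\gamma'$ (light) and $dh=\alpha+\alpha'$ (dark).}
\label{fig}
\end{figure}

For $\theta\in[0,1]$, define
\begin{equation*}
Z=Q(h)-K(\alpha)=M(h)+K(\alpha'),\qquad\Psi_\theta=e^{-i\theta Z}\Omega,\qquad\Psi'_\theta=e^{i\theta Q(h)}\Psi_\theta.
\end{equation*}
These vectors describe, in two different gauges, a state with fluxes $\pm\theta$ at the two ends of $\supp\alpha$. They differ by a diagonal unitary, so they have the same Born distribution. The following proposition is a form of Laughlin's argument; compare \cite{BBDF,KS}. Because the fluxes are spread over a distance $R$, the bound in (a) is uniform in $R$.

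\begin{proposition}\label{prop:flux}
The following hold uniformly for $\theta\in[0,1]$.
\begin{enumerate}
\item[(a)] For every observable $O$, we have $|\langle\Psi_\theta,O\Psi_\theta\rangle-\omega(O)|\lesssim\theta\|O\|$.
\item[(b)] If $O$ is supported at distance at least $R$ from $\supp\alpha'$, then
\begin{equation*}
\langle\Psi_\theta,O\Psi_\theta\rangle=\omega(O)+\|O\|\,\bigO(R^{-\infty}).
\end{equation*}
The same holds for $\Psi_\theta'$ if $O$ is supported at distance at least $R$ from $\supp\alpha$.
\item[(c)] With $X=Q(\varphi)-\omega(Q(\varphi))$, we have
\begin{equation}\label{pump}
(X+\sigma\theta)\Psi_\theta=K(\gamma)\Psi_\theta+e^{-i\theta Q(h)}K(\gamma')\Psi'_\theta+\bigO(R^{-\infty}).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal V_\theta=e^{-i\theta Z}e^{i\theta M(h)}$ and $\mathcal V'_\theta=e^{i\theta Q(h)}e^{-i\theta Z}$. Then $\Psi'_\theta=\mathcal V'_\theta\Omega$, and by Lemma \ref{lem:k}, $\Psi_\theta$ equals $\mathcal V_\theta\Omega$ up to a phase. Differentiation gives
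\begin{equation}\label{ODE}
\partial_\theta\mathcal V_\theta=-i\,e^{-i\theta Z}K(\alpha')e^{i\theta Z}\,\mathcal V_\theta,\qquad
\partial_\theta\mathcal V'_\theta=i\,e^{i\theta Q(h)}K(\alpha)e^{-i\theta Q(h)}\,\mathcal V'_\theta.
\end{equation}
In particular, $\|\partial_\theta\mathcal V_\theta\Omega\|=\|K(\alpha')\Omega\|\lesssim1$ by Lemma \ref{lem:moments}. This proves (a).

By \eqref{ODE},
\begin{equation*}
\|[\mathcal V_\theta,O]\|\le\sum_e|\alpha'(e)|\int_0^1\|[e^{-itZ}k_ee^{itZ},O]\|\,dt.
\end{equation*}
The observable $e^{-itZ}k_ee^{itZ}$ is localized at $e$ by Appendix \ref{app}, and $\sum_e|\alpha'(e)|\lesssim R$. For $O$ as in (b), it follows from \eqref{commutator} that $\|[\mathcal V_\theta,O]\|=\|O\|\bigO(R^{-\infty})$. The same argument applies to $\mathcal V'_\theta$ and $\alpha$, which proves (b). In view of \eqref{separation}, it also shows that
\begin{equation}\label{Vprime}
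[\mathcal V'_\theta,K(\gamma')]=\bigO(R^{-\infty}).
\end{equation}

To prove (c), consider the self-adjoint observable
\begin{equation*}
T=i[Z,Q(\varphi)-K(\gamma)]=-i[Q(h),K(\gamma)]-i[K(\alpha),Q(\varphi)]+i[K(\alpha),K(\gamma)],
\end{equation*}
and let $T'$ be the last expression with $\alpha',\gamma'$ in place of $\alpha,\gamma$. Their norms are polynomially bounded in $R$. Replacing every $k_e$ by $\Gamma_{e,R/4}k_e$ changes them by $\bigO(R^{-\infty})$. Being neutral, $\Gamma_{e,R/4}k_e$ commutes with $Q(h)$ if $h$ is constant on $\Lambda_{R/4}(e)$, and likewise for $\varphi$. Thus, up to $\bigO(R^{-\infty})$, the observables $T$ and $T'$ are supported in the $R$-neighborhoods of $\mathcal S$ and $\mathcal S'$, respectively. These neighborhoods are at distance $R$ from each other, and the first is at distance at least $2R$ from $\supp\alpha'$.

By \eqref{separation}, $T+T'=i[M(h),M(\varphi)]+\bigO(R^{-\infty})$. The commutator annihilates $\Omega$ by Lemma \ref{lem:k}. Therefore, by \eqref{clustering},
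\begin{equation*}
\|(T-\omega(T))\Omega\|^2=\omega(T)\omega(T')-\omega(TT')+\bigO(R^{-\infty})=\bigO(R^{-\infty}).
\end{equation*}
Moreover, by \eqref{swap}, \eqref{separation} and \eqref{crossing},
\begin{equation*}
\omega(T)=-\{dh,\gamma\}-\{\alpha,d\varphi\}+\{\alpha,\gamma\}=-\sigma+\bigO(R^{-\infty}).
\end{equation*}
Hence $\omega((T+\sigma)^2)=\bigO(R^{-\infty})$, and (b) gives $(T+\sigma)\Psi_\theta=\bigO(R^{-\infty})$. Consequently,
\begin{equation*}
\partial_\theta\big(e^{i\theta Z}(X-K(\gamma))\Psi_\theta\big)=e^{i\theta Z}T\Psi_\theta=-\sigma\Omega+\bigO(R^{-\infty}).
\end{equation*}
At $\theta=0$, the vector being differentiated equals $K(\gamma')\Omega$. Integrating and multiplying by $e^{-i\theta Z}$, we find
\begin{equation*}
(X-K(\gamma)+\sigma\theta)\Psi_\theta=e^{-i\theta Q(h)}\,\mathcal V'_\theta K(\gamma')\Omega+\bigO(R^{-\infty}).
\end{equation*}
Now \eqref{pump} follows from \eqref{Vprime}.
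\end{proof}

\section{Proof of Theorem \ref{thm:annulus}}\label{sec:annulus}
\subsection{Local estimators}
Let $\Lambda$ be a finite set, $G$ an observable and $\Psi$ a unit vector. For a configuration $s$ on $\Lambda$, put $p(s)=\|\Pi_s\Psi\|^2$. When $p(s)>0$, define
\begin{equation*}
f_{G,\Psi}(s)=\frac{\langle\Psi,\Pi_sG\Psi\rangle}{p(s)}.
\end{equation*}
In variational Monte Carlo this function is called the local estimator of $G$. In general it depends on the whole configuration. We show that it is close to a function of the nearby outcomes when the measurement-induced entanglement is small.

Let $A,B\subset\Lambda$ be disjoint and let $G\in\cA_A$. For each configuration $b$ on $B$, let $\xi_b$ be a unit vector in the Hilbert space of $A$ (of definite parity, for fermions). Define
\begin{equation}\label{P and g}
P=\sum_b\Pi_b\,|\xi_b\rangle\langle\xi_b|,\qquad P^\perp=1-P,\qquad g(s)=\frac{\langle s_A|G|\xi_{s_B}\rangle}{\langle s_A|\xi_{s_B}\rangle},
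\end{equation}
with $g(s)=0$ if the denominator vanishes. Note that $g$ does not involve $\Psi$.

\begin{lemma}\label{lem:estimator}
There is a set $\mathcal B$ of configurations with $p(\mathcal B)\le4\|P^\perp\Psi\|^2$ such that
\begin{equation*}
\sum_{s\notin\mathcal B}p(s)\,|f_{G,\Psi}(s)-g(s)|\le\|GP^\perp\Psi\|+2\|GP\Psi\|\,\|P^\perp\Psi\|.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathcal B=\{s:\|\Pi_s\Psi\|\le2\|\Pi_sP^\perp\Psi\|\}$. The bound on $p(\mathcal B)$ is immediate. If $s\notin\mathcal B$, then $\|\Pi_sP\Psi\|>\frac12\|\Pi_s\Psi\|$. In particular $\langle s_A|\xi_{s_B}\rangle\ne0$, and so $\Pi_sGP=g(s)\Pi_sP$. This has two consequences:
\begin{equation*}
|g(s)|\,\|\Pi_s\Psi\|\le2\|\Pi_sGP\Psi\|,\qquad\Pi_sG\Psi-g(s)\Pi_s\Psi=\Pi_sGP^\perp\Psi-g(s)\Pi_sP^\perp\Psi.
\end{equation*}
Taking the inner product of the second relation with $\Pi_s\Psi$ and using the first, we get
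\begin{equation*}
p(s)\,|f_{G,\Psi}(s)-g(s)|\le\|\Pi_s\Psi\|\,\|\Pi_sGP^\perp\Psi\|+2\|\Pi_sGP\Psi\|\,\|\Pi_sP^\perp\Psi\|.
\end{equation*}
It remains to sum over $s$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decomposition of $K(\gamma)$ and $K(\gamma')$}
Let $R>r\ge2$, and put
\begin{equation*}
\lambda=\frac Rr,\qquad t=\Big\lfloor\frac r2\Big\rfloor,\qquad\delta=\min\Big\{1,\ \max_{|y|\le5R}\cE_y(r,R)\Big\}.
\end{equation*}
Let $\tilde k_e=\Gamma_{e,t}k_e-\omega(\Gamma_{e,t}k_e)$. Both $\tilde k_e$ and $r(k_e-\tilde k_e)$ have mean zero and are localized at $e$, uniformly in $r$. Lemma \ref{lem:moments} therefore applies to both families.

Using a grid of squares with $t\times t$ sites, decompose $\gamma=\sum_{j\in J}\gamma_j$ and $\gamma'=\sum_{j\in J'}\gamma_j$, where each $\gamma_j$ is a nonzero restriction to one square. Then $|J|+|J'|\lesssim\lambda^2$ and $\|\gamma_j\|_*\lesssim1/\lambda$. Pick $y_j\in\supp\gamma_j$, so that $|y_j|\le5R$, and set
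\begin{equation*}
A_j=\Lambda_r(y_j),\qquad B_j=\Lambda_R(y_j)\setminus A_j,\qquad G_j=\sum_e\gamma_j(e)\tilde k_e\in\cA_{A_j}.
\end{equation*}
For every $n\ge1$, there is a constant $C_n\ge1$ such that
\begin{equation}\label{G bounds}
\omega(G_j^{2n})\le(C_n/\lambda)^{2n},\qquad\|G_j\|\lesssim r/\lambda.
\end{equation}

The remainder $N=K(\gamma)-\sum_{j\in J}G_j$ satisfies $\|N\Omega\|\lesssim1/r$ by Lemma \ref{lem:moments}. Up to $\bigO(R^{-\infty})$, it is supported within distance $R$ of $\supp\gamma$. The analogous statements hold for $N'=K(\gamma')-\sum_{j\in J'}G_j$. By \eqref{separation} and Proposition \ref{prop:flux}(b),
\begin{equation}\label{remainder}
\|N\Psi_\theta\|+\|N'\Psi'_\theta\|\lesssim1/r.
\end{equation}

Define $P_j$ and $g_j$ by \eqref{P and g} from $A_j$, $B_j$ and $G_j$, choosing for $\xi_b$ an eigenvector of $\rho^b_{A_j}$ with the largest eigenvalue. For fermions, $\rho^b_{A_j}$ is even, so $\xi_b$ can be taken of definite parity. If $b$ has probability zero, we take any basis vector. Every density matrix satisfies $1-\|\rho\|\le-\log\|\rho\|\le S(\rho)$, and hence
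\begin{equation}\label{P bound}
\|P_j^\perp\Omega\|^2\le\delta.
\end{equation}
Since $|\xi_b\rangle\langle\xi_b|$ commutes with $\rho^b_{A_j}$, we have $\omega(O)=\omega(P_jOP_j)+\omega(P_j^\perp OP_j^\perp)$ for $O\in\cA_{A_j}$. Both terms are positive functionals of $O$, and the second has total mass at most $\delta$. H\"older's inequality then gives
\begin{equation*}
\|G_jP_j\Omega\|^2\le\omega(G_j^2),\qquad\|G_jP_j^\perp\Omega\|^2\le\min\big\{\|G_j\|^2\delta,\ \omega(G_j^{2n})^{\frac1n}\delta^{1-\frac1n}\big\}.
\end{equation*}
Fix $n\ge2$ with $2/(n-1)\le\eta$, and define
\begin{equation}\label{epsilon}
\epsilon=\min\big\{r\delta^{\frac12},\ C_n\delta^{\frac12-\frac1{2n}}\big\}\ \ge\ \delta^{\frac12}.
\end{equation}
By \eqref{G bounds} and \eqref{P bound},
\begin{equation}\label{three norms}
\|P_j^\perp\Omega\|\le\epsilon,\qquad\|G_jP_j\Omega\|\lesssim1/\lambda,\qquad\|G_jP_j^\perp\Omega\|\lesssim\epsilon/\lambda,
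\end{equation}
with implicit constants independent of $n$.

The squares of these three norms are expectations of observables in $\cA_{\Lambda_R(y_j)}$ of norm $\lesssim R^2$. By \eqref{separation} and Proposition \ref{prop:flux}(b), the bounds \eqref{three norms} remain true up to $\bigO(R^{-\infty})$ when $\Omega$ is replaced by $\Psi_\theta$ for $j\in J$, and by $\Psi'_\theta$ for $j\in J'$.

\subsection{An estimator for the flux}
Take $\Lambda=\Lambda_{10R}(0)$, and let $p_\theta$ be the common Born distribution of $\Psi_\theta$ and $\Psi'_\theta$ on $\Lambda$. Define
\begin{equation*}
\Theta(s)=\sum_{j\in J\cup J'}g_j(s)-X(s),
\end{equation*}
where $X$ is the diagonal observable in \eqref{pump}. The function $\Theta$ does not depend on $\theta$.

\begin{proposition}\label{prop:Theta}
Uniformly for $\theta\in[0,1]$ and $a\in(0,1]$,
\begin{equation*}
p_\theta\big(|\Theta-\sigma\theta|\ge a\big)\lesssim\lambda^2\epsilon^2+\frac{\lambda\epsilon+r^{-1}}a.
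\end{equation*}
\end{proposition}
\begin{proof}
Take the inner product of \eqref{pump} with $\Pi_s\Psi_\theta$ and divide by $p_\theta(s)$. Since $Q(h)$ commutes with $\Pi_s$, we obtain
\begin{equation*}
X(s)+\sigma\theta=\sum_{j\in J}f_{G_j,\Psi_\theta}(s)+\sum_{j\in J'}f_{G_j,\Psi'_\theta}(s)+\frac{\langle\Pi_s\Psi_\theta,\zeta\rangle}{p_\theta(s)},
\end{equation*}
where $\|\zeta\|\lesssim1/r$ by \eqref{remainder}. The last term has $L^1(p_\theta)$ norm at most $\|\zeta\|$.

Apply Lemma \ref{lem:estimator} to each of the other terms, using \eqref{three norms} for $\Psi_\theta$ or $\Psi'_\theta$. Let $\mathcal B$ be the union of the exceptional sets. There are $\lesssim\lambda^2\le R^2$ terms, so the errors $\bigO(R^{-\infty})$ add up to $\lesssim1/r$. Therefore
\begin{equation*}
p_\theta(\mathcal B)\lesssim\lambda^2\epsilon^2+r^{-1},\qquad\sum_{s\notin\mathcal B}p_\theta(s)\,|\Theta(s)-\sigma\theta|\lesssim\lambda^2\cdot\frac\epsilon\lambda+r^{-1}.
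\end{equation*}
The claim follows from Markov's inequality.
\end{proof}

We can now complete the proof. By Proposition \ref{prop:flux}(a), there is a $\theta_0\in(0,1]$, depending only on the model, such that $a:=|\sigma|\theta_0/2\le1$ and $|p_{\theta_0}(E)-p_0(E)|\le\frac12$ for every event $E$. The events $\{|\Theta|<a\}$ and $\{|\Theta-\sigma\theta_0|<a\}$ are disjoint. Hence, by Proposition \ref{prop:Theta},
\begin{equation*}
\frac12\le p_0\big(|\Theta|\ge a\big)+p_{\theta_0}\big(|\Theta-\sigma\theta_0|\ge a\big)\lesssim\lambda^2\epsilon^2+\lambda\epsilon+r^{-1}.
\end{equation*}
The implicit constant depends only on the model. Thus there is an $r_0$, independent of $\eta$, such that $\lambda\epsilon\gtrsim1$ for all $r\ge r_0$. By \eqref{epsilon}, this implies both
\begin{equation*}
\delta\gtrsim(\lambda r)^{-2}=R^{-2}\qquad\text{and}\qquad\delta\gtrsim(C_n\lambda)^{-2-\frac2{n-1}}.
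\end{equation*}
These two inequalities give \eqref{annulus bound}. \qed

\appendix
\section{Lieb--Robinson bounds and clustering}\label{app}
We use three standard facts, valid under assumptions (a)--(c) of the introduction. The first two are Lieb--Robinson bounds; see \cite{NSY19} for spins, \cite{NSY18} for fermions, and \cite[Section 2 and Appendix A]{KS}. The third is the exponential clustering theorem \cite{HK,NS}.
\begin{itemize}
\item[(a)] There is a $v_0>0$ such that, if $O$ is supported within a fixed distance of $x$, then
\begin{equation}\label{LR}
\|\tau_t(O)-\Gamma_{x,r}\tau_t(O)\|\lesssim\|O\|\,e^{v_0|t|-r}.
\end{equation}
\item[(b)] Let $Z=\sum_xZ_x$ be a finite sum, where each $Z_x$ is self-adjoint and localized at $x$. If $O$ is localized at $y$, then so is $e^{itZ}Oe^{-itZ}$, uniformly for $|t|\le1$ and in the number of terms of $Z$.
\item[(c)] There is a $\xi>0$ such that, for all observables $O\in\cA_X$ and $O'\in\cA_Y$,
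\begin{equation}\label{clustering}
|\omega(OO')-\omega(O)\omega(O')|\lesssim|X|\,|Y|\,\|O\|\,\|O'\|\,e^{-\dist(X,Y)/\xi}.
\end{equation}
\end{itemize}

\end{document}
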